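\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\acl}{acl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Fact}{Fact}
\newenvironment{notation}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Notation.}]}{\end{trivlist}}

\title{A short proof of the axiomatisation of the $p$-adic field with a multiplicative subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

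\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a small subgroup of $\Qp^*$ with the Mann property. We give a short proof of Mariaule's theorem axiomatising the pair $(\Qp,G)$. The proof uses no theory of valued groups, and the only results it quotes concern the pure field $\Qp$. One argument covers every prime $p$ and every such $G$, with no condition on the indices of the subgroups $G^{[n]}$. As by-products, we describe the definable sets and show that the pair is NIP in the same generality.
\end{abstract}

A field often remains tame when one names a multiplicative subgroup whose elements satisfy few additive relations. Early examples are $(\R,2^\Z)$, due to L.~van den Dries \cite{vdD}, and the complex field with its roots of unity, due to B.~Zilber \cite{Zilber}. Van den Dries and A.~G\"unayd\i n \cite{DG} developed a general theory for groups with the Mann property in real closed and algebraically closed fields. The $p$-adic case is the work of N.~Mariaule, who treated the groups $n^\Z$ in \cite{M17} and general groups in \cite{M18}. The main theorem of \cite{M18} (Theorems 2.4 and 2.8 there) states that a natural list of axioms for $(\Qp,G)$ is complete.

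Up to finite index, $G$ is the product of a discrete cyclic group and a group that is trivial or dense near $1$. The proof in \cite{M18} first eliminates quantifiers for the dense factor as a valued group, which requires solving systems of congruences, incongruences and valuation inequalities. An argument with pseudo-Cauchy sequences combines this with the quantifier elimination of \cite{M17} for the discrete factor. A further analysis of the residues of roots deals with groups whose units are not all congruent to $1$ modulo $p$. The later paper \cite{M19} also goes through valued groups, and we know of no other proof.

Our proof needs none of these steps, because it never determines the type of an element in the group. We extend a partial isomorphism to a whole elementary substructure at once. By compactness, only finitely many elements have to be placed correctly. Modulo the old domain, the group elements among them generate a \emph{free} abelian group, so it is enough to place a basis, and no congruence has to be solved. By the Mann property this basis is algebraically independent. Hence we can take any field embedding and move the image of the basis slightly, into the group. Residues of roots cause no trouble, since we intersect $G$ with a torsion-free open subgroup, in which roots are unique.

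The general plan, a back-and-forth between subfields that are independent from the group, is that of \cite[Theorem 7.1]{DG} and \cite{M18}; an abstract form of it is given by A.~Block Gorman, P.~Hieronymi and E.~Kaplan \cite{BHK}. Our axioms are a shortened form of those of \cite{M18}. The uses of the Mann property, of smallness and of the density of powers come from \cite{DG}. The discrete factor is handled by the classical argument for cross-sections, as in \cite{AK} and \cite{vdD}.

Section \ref{prelim} contains three standard lemmas, with proofs. The theorem is proved in section \ref{main}, where we also check that it implies both statements of \cite{M18}. Sections \ref{defsets} and \ref{nip} are not needed for it. They show that the applications to definable sets and to NIP do not require valued groups either. We do not revisit the results of \cite{M18} on abstract valued groups or on analytic expansions.

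\begin{notation}
The prime $p$ is arbitrary. A $p$-adically closed field $K$ is a field elementarily equivalent to $\Qp$. We write $v$ for its valuation, $\cO$ for its valuation ring and $vK\supseteq\Z$ for its value group. A \emph{unit} is an element of value $0$, and a \emph{ball} is a set $a+b\cO$ with $b\neq0$. For an abelian group $H$, let $H^{[n]}=\{h^n:h\in H\}$. We put $P_n=(K^*)^{[n]}$ and $P_\infty=\bigcap_{n\geq1}P_n$. For $S\subseteq K$, $\acl(S)$ is the relative algebraic closure of $\Q(S)$ in $K$. The terms \emph{field type} and \emph{field-elementary} refer to the language of rings. A family is \emph{multiplicatively independent over} a subgroup $H$ of $K^*$ if its image in $K^*/H$ is $\Z$-linearly independent.
\end{notation}

\section{Elementary properties of $p$-adically closed fields and Mann groups}\label{prelim}

Let $K$ be a $p$-adically closed field. The following is the only result quoted in the proof of the main theorem.

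\begin{Fact}[\cite{Mac}, \cite{PR}]\label{mac}
In the theory of $\Qp$, every formula is equivalent to a boolean combination of conditions $Q(\bar x)=0$ and $Q(\bar x)\in P_n$, with $Q$ a polynomial over $\Z$. A relatively algebraically closed subfield of a $p$-adically closed field is an elementary subfield.
\end{Fact}

So an isomorphism between relatively algebraically closed subfields of $p$-adically closed fields is field-elementary, and a field-elementary bijection $S\to S'$ extends to an isomorphism $\acl(S)\to\acl(S')$. We also use some properties that transfer from $\Qp$. The ring $\cO$ is definable, and $vK/\Z$ is divisible and torsion-free. Each $P_n$ contains $1+p^k\cO$ for some integer $k\geq 1$. If $r\geq1$ ($r\geq2$ when $p=2$), then $U=1+p^r\cO$ is torsion-free, and each $U^{[n]}$ is open and of finite index in $\cO^\times$.

The first lemma gives two ways to move a point without changing its type.

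\begin{lemma}\label{move}
Let $F$ be a subfield of $K$.
\begin{enumerate}[(a)]
\item If $K$ is $|F|^+$-saturated and $b\in K$ is transcendental over $F$, then all points of some ball around $b$ have the same field type over $F$.
\item If $v(b_1),\dots,v(b_k)$ are $\Z$-linearly independent modulo $vF$, and $u_1,\dots,u_k$ are units in $P_\infty$, then $\bar b$ and $\bar b'=(u_1b_1,\dots,u_kb_k)$ have the same field type over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a nonzero polynomial over $F$ and let $n\geq1$.

(a) By continuity, $Q(x)\in Q(b)P_n$ on some ball around $b$. By saturation, one ball works for all $Q$ and $n$. Apply Fact \ref{mac}.

(b) The values of two distinct nonzero terms of $Q(\bar b)$ do not differ by an integer. So $Q(\bar b)\in a\bar b^IP_n$, where $a\bar b^I$ is the term of least value. The corresponding term has least value in $Q(\bar b')$. Hence $Q(\bar b')\in a\bar b^I\bar u^IP_n=Q(\bar b)P_n$. Apply Fact \ref{mac}.
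\end{proof}

A solution of $a_1x_1+\dots+a_nx_n=1$, where $a_i\in\Q^*$, is \emph{nondegenerate} if no nonempty subsum of the left side vanishes. A group $G\leq K^*$ has the \emph{Mann property} if each such equation has only finitely many nondegenerate solutions in $G$. Given such a $G$, a group $A$ with $G\leq A\leq K^*$ satisfies the \emph{Mann axioms of $G$} if all nondegenerate solutions in $A$ lie in $G$. With constants for $G$, this is one sentence for each equation.

We call $A$ \emph{small} if $K\neq\bigcup_{\bar a\in A^m}\phi(\bar a)$ whenever $\phi$ is a map from $K^m$ to finite subsets of $K$ of bounded size, definable with parameters in the field $K$. This too is a scheme of sentences. (In \cite{M18}, $\phi$ may be definable in the pair, so smallness in that sense implies ours.)

\begin{lemma}[cf.\ {\cite[Lemmas 5.12 and 5.13]{DG}}]\label{mann}
Suppose that $A$ satisfies the Mann axioms of $G$. If a tuple $\bar a$ from $A$ is multiplicatively independent over $G$, then it is algebraically independent over $\Q(G)$.
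\end{lemma}

\begin{proof}
Suppose $\sum_Ib_I\bar a^I=0$, with the $b_I$ in the ring generated by $G$. Expand this as a sum of terms $ng\bar a^I$, with $n\in\Z\setminus\{0\}$ and $g\in G$, and split it into minimal vanishing subsums. Dividing such a subsum by one of its terms gives a nondegenerate solution in $A$ of an equation as above. This solution lies in $G$, so all terms of the subsum have the same exponent $I$. Hence every $b_I$ is $0$.
\end{proof}

For a group $A\leq K^*$, we consider the following property of a subfield $E$ of $K$:
\begin{itemize}
\item[$(*)$] every tuple from $A$ that is multiplicatively independent over $E^*$ is algebraically independent over $E$.
\end{itemize}

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{BZ}}]\label{closure}
Let $E$ satisfy $(*)$, let $H\leq A$, and let $X\subseteq K$ be algebraically independent over $E(A)$. Then $F=\acl(E\cup H\cup X)$ satisfies $(*)$, and every element of $A\cap F$ has a positive power in $E^*H$.
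\end{lemma}

\begin{proof}
Let $H_0\subseteq H$ be a maximal subset that is multiplicatively independent over $E^*$, so that $F=\acl(E\cup H_0\cup X)$. Let $\bar a$ be a tuple from $A$, multiplicatively independent over $E^*H$. By $(*)$, the family $(H_0,\bar a)$ is algebraically independent over $E$, and then so is $(H_0,\bar a,X)$. Thus $\bar a$ is algebraically independent over $F$. Both assertions follow.
\end{proof}

\section{Expansion of $\Qp$ by a small Mann group}\label{main}

From now on, $G$ is a small subgroup of $\Qp^*$ with the Mann property. Write $v(G)=e\Z$ with $e\geq0$. Fix $t\in G$ of value $e$, taking $t=1$ if $e=0$. Fix also $r\geq1$ ($r\geq2$ if $p=2$) such that
$$D=G\cap(1+p^r\Zp)$$
is trivial or dense in $1+p^r\Zp$. Such an $r$ exists, because the nontrivial closed subgroups of $1+2p\Zp\cong\Zp$ have the form $1+p^r\Zp$. The group $t^\Z D$ has finite index in $G$. Let $\Pi$ be the set of primes $q$ for which $D/D^{[q]}$ is infinite.

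Let $\cL_G$ be the language of rings with unary predicates $A,\Lambda$ and a constant for each element of $G$. We use the abbreviations
$$U=1+p^r\cO,\qquad C=A\cap U.$$
The theory $T(G)$ says of $\cK=(K,A,\Lambda,(g)_{g\in G})$ that:
\begin{enumerate}
\item[(A1)] $K$ is $p$-adically closed, and the constants satisfy the same conditions $Q=0$ and $Q\in P_n$ as in $\Qp$;
\item[(A2)] $G\leq A\leq K^*$, $t\in\Lambda\leq A$, $v$ maps $\Lambda$ bijectively onto $e\,vK$, and $A=G\Lambda C$;
\item[(A3)] $C$ is trivial if $D$ is trivial, and dense in $U$ otherwise;
\item[(A4)] for each prime $q$, the natural map $D/D^{[q]}\to C/C^{[q]}$ is injective, and it is surjective if $q\notin\Pi$;
\item[(A5)] $A$ is small and satisfies the Mann axioms of $G$.
\end{enumerate}
By (A1) and Fact \ref{mac}, $G$ has the same field type in $K$ as in $\Qp$, and we regard $\Q(G)$ as a subfield of $K$. The equality $A=G\Lambda C$ is first-order, since finitely many elements of $G$ suffice in it. Clearly $(\Qp,G,t^\Z)$ is a model.

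\begin{theorem}\label{complete}
$T(G)$ is complete.
\end{theorem}

Let $\kappa=2^{\aleph_0}$, and fix two $\kappa^+$-saturated models $\cK$ and $\cK'=(K',A',\Lambda')$. The next lemma supplies the points to which Lemma \ref{move} will let us move.

\begin{lemma}\label{target}
Let $F\supseteq G$ be a subfield of $K'$ of size at most $\kappa$, and let $B$ be a ball of $K'$.
\begin{enumerate}[(a)]
\item If $b\in K'$ has the same field type over $G$ as some $l\in\Lambda$, then $ub\in\Lambda'$ for some unit $u\in P_\infty$.
\item If $D$ is nontrivial, $B\subseteq U'$ and $\Pi_0\subseteq\Pi$ is finite, then some element of $B\cap C'$ lies in none of the groups $(C'\cap F)C'^{[q]}$ with $q\in\Pi_0$.
\item Some element of $B$ is transcendental over $F(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $v(b)\in e\,vK'$, some $l'\in\Lambda'$ has value $v(b)$. Given $n$, choose $j\in\Z$ with $v(l/t^j)\in ne\,vK$. The same relation holds for $b$, and hence for $l'$. By (A2), $l/t^j$ and $l'/t^j$ are $n$th powers. So is $b/t^j$, by the hypothesis on $b$. Thus $l'/b\in P_n$ for all $n$.

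(b) For $q\in\Pi_0$, the group $C'/C'^{[q]}$ is infinite by (A4), so by saturation it has more than $\kappa$ elements. Choose $c_q\in C'\setminus(C'\cap F)C'^{[q]}$. Put $N=\prod_{q\in\Pi_0}q$ and $c=\prod_{q\in\Pi_0}c_q^{N/q}$. As $N/q$ is prime to $q$, the coset $cDC'^{[N]}$ misses each group $(C'\cap F)C'^{[q]}$. This coset is dense in $U'$. Indeed, $C'^{[N]}$ is dense in $U'^{[N]}$ by (A3), and finitely many translates of $U'^{[N]}$ by elements of $D$ cover $U'$, because this is so in $\Qp$.

(c) By smallness and saturation, $\acl(F\cup A')$ is a proper subfield of $K'$. A proper subfield contains no ball, since every element of $K'$ is a quotient of two differences of points of any given ball.
\end{proof}

\begin{definition}
A subfield $E$ of $K$ is \emph{admissible} if $G\subseteq E=\acl(E)$, $|E|\leq\kappa$, $E$ satisfies $(*)$, and every $l\in\Lambda$ with $v(l)\in vE$ belongs to $E$. The same definition applies in $K'$. Let $\cI$ be the set of field isomorphisms $f:E\to E'$, between admissible subfields of $K$ and $K'$, that fix $G$ pointwise and satisfy $f(\Lambda\cap E)=\Lambda'\cap E'$ and $f(C\cap E)=C'\cap E'$.
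\end{definition}

If $E$ is admissible and $glc\in E$, with $g\in G$, $l\in\Lambda$ and $c\in C$, then $v(l)\in vE$, so $l,c\in E$. Hence the members of $\cI$ also respect $A$: they are partial $\cL_G$-isomorphisms.

The field $E_0=\acl(G)$ is admissible. Indeed, $vE_0=\Z$ because $vK/\Z$ is torsion-free, the elements of $\Lambda$ with value in $\Z$ are the powers of $t$, and $(*)$ holds by Lemma \ref{mann}. By the same lemma, each $c\in C\cap E_0$ has a positive power in $G\cap U=D$. Since $U$ is torsion-free, (A4) makes $C/D$ torsion-free, so $C\cap E_0=D$. All this holds in $K'$ as well. Therefore every isomorphism over $G$ from $E_0$ to its counterpart $E_0'$ belongs to $\cI$. Such an isomorphism exists by (A1), so $\cI\neq\emptyset$.

We next list conditions on an embedding that are enough to put it in $\cI$.

\begin{lemma}\label{criterion}
Let $f:E\to E'$ be in $\cI$, and let $M\preceq\cK$ contain $E$ and have size at most $\kappa$. Let $X\subseteq M$ be algebraically independent over $E(A)$, and put $F=\acl(E\cup(A\cap M)\cup X)$. Suppose that $h:F\to K'$ is a field-elementary extension of $f$ such that:
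\begin{enumerate}[(i)]
\item $h(\Lambda\cap M)\subseteq\Lambda'$ and $h(C\cap M)\subseteq C'$;
\item if $q\in\Pi$ and $c\in(C\cap M)\setminus C^{[q]}$, then $h(c)\notin C'^{[q]}$;
\item $h(X)$ is algebraically independent over $E'(A')$.
\end{enumerate}
Then $h:F\to h(F)$ belongs to $\cI$.
\end{lemma}

\begin{proof}
By (A2) in $M$ and (i), $h(A\cap M)\leq A'$. So Lemma \ref{closure} applies both to $F$ and to $F'=h(F)=\acl(E'\cup h(A\cap M)\cup h(X))$, and these fields satisfy $(*)$.

As $F\subseteq M$, every value in $vF\cap e\,vK$ is taken by an element of $\Lambda\cap M=\Lambda\cap F$. Applying $h$, every value in $vF'\cap e\,vK'$ is taken by an element of $h(\Lambda\cap F)\subseteq\Lambda'$. Since $v$ is injective on $\Lambda$ and on $\Lambda'$, both fields are admissible and $h(\Lambda\cap F)=\Lambda'\cap F'$.

Condition (ii) holds also for primes $q\notin\Pi$. Indeed, by (A4) in $M$ we may write $c=dc_1^q$ with $c_1\in C\cap M$ and $d\in D\setminus D^{[q]}$, and then $h(c)=dh(c_1)^q\notin C'^{[q]}$ by (A4) in $\cK'$. As roots in $U'$ are unique, it follows that $C'/h(C\cap M)$ is torsion-free.

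Finally, let $c'\in C'\cap F'$. By Lemma \ref{closure}, $c'^n=yh(a)$ for some $n\geq1$, $y\in E'$ and $a\in A\cap M$. Then $y\in A'\cap E'=f(A\cap E)$. So $c'^n\in h(A\cap M)\cap U'=h(C\cap M)$, and therefore $c'\in h(C\cap M)$. Thus $h(C\cap F)=C'\cap F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
We show that $\cI$ is a back-and-forth system. Let $f:E\to E'$ be in $\cI$, and let $M\preceq\cK$ contain $E$ and have size at most $\kappa$. Every element of $K$ lies in such an $M$. So, by symmetry, it is enough to extend $f$ to a member of $\cI$ with domain $M$.

Let $X$ be a transcendence basis of $M$ over $E(A\cap M)$. Since $M\preceq\cK$, it is algebraically independent over $E(A)$. By Lemma \ref{criterion}, we need a field-elementary $h:M\to K'$ that extends $f$ and satisfies (i)--(iii). These requirements form a set of $\cL_G$-formulas over $E'$ in the unknowns $(h(m))_{m\in M}$. By saturation, it is enough to meet (i)--(iii) for the elements of a finite set $S\subseteq M$ and the primes of a finite set $\Pi_0\subseteq\Pi$.

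The group $K^*/E^*$ is torsion-free, so its finitely generated subgroups are free. Choose a tuple $\bar l$ in the group generated by $S\cap\Lambda$ that is a basis of this group modulo $E^*$. Choose $\bar c$ in the same way for $S\cap C$, and let $\bar x$ list $S\cap X$. As $E$ is admissible, the $v(l_i)$ are $\Z$-linearly independent modulo $vE$. As the $c_j$ are units, $(\bar l,\bar c)$ is multiplicatively independent over $E^*$. By $(*)$ and the choice of $X$, the tuple $(\bar l,\bar c,\bar x)$ is algebraically independent over $E$. We now extend $f$ to a field-elementary map $h$ in three steps.

1. Let $\bar b$ realise in $K'$ the image under $f$ of the field type of $\bar l$ over $E$. By Lemmas \ref{target}(a) and \ref{move}(b), we may take $\bar b$ in $\Lambda'$. Put $h(\bar l)=\bar b$.

2. Treat the $c_j$ in turn, and let $F_j$ be the field generated by the image of $h$ when $c_j$ is reached. By Lemma \ref{move}(a), the choices of $h(c_j)$ that keep $h$ field-elementary include a ball, which must lie in $U'$. By Lemma \ref{target}(b), we can choose $h(c_j)$ in $C'$ and outside $(C'\cap F_j)C'^{[q]}$ for all $q\in\Pi_0$. (If $D$ is trivial, $\bar c$ is empty.)

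3. Treat the $x_j$ in the same way, using Lemma \ref{target}(c), so that $h(\bar x)$ is algebraically independent over $E'(A')$. Then extend $h$ to any field-elementary map on $M$.

Step 3 gives (iii) on $S$. Each element of $S\cap\Lambda$ has the form $a\bar l^I$ with $a\in\Lambda\cap E$, and each element of $S\cap C$ has the form $a\bar c^J$ with $a\in C\cap E$. This gives (i) on $S$.

For (ii), let $c=a\bar c^J\in S\cap C$, and suppose $h(c)\in C'^{[q]}$ with $q\in\Pi_0$. Then $q$ divides every exponent $J_j$: otherwise the last $j$ with $q\nmid J_j$ would satisfy $h(c_j)\in(C'\cap F_j)C'^{[q]}$. So $f(a)$ has a $q$th root in $C'$. This root lies in $C'\cap E'=f(C\cap E)$. Hence $a\in C^{[q]}$, and so $c\in C^{[q]}$.

Thus $\cI$ is a nonempty back-and-forth system. Its members are therefore elementary maps, and $\cK\equiv\cK'$.
\end{proof}

It remains to compare our axioms with the two lists of \cite{M18}, both called $T_G$ there.

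\begin{cor}[{\cite[Theorems 2.4 and 2.8]{M18}}]
The theories $T_G$ of \cite{M18} are complete.
\end{cor}

\begin{proof}
In place of $\Lambda$, their language has a homomorphism $\lambda$, trivial on units, that sends each $x$ with $v(x)\in e\,vK$ to an element of $A$ of the same value, with $\lambda(p^e)=t$. Let $\Lambda$ be its image. Then $\lambda$ (with a fixed default value elsewhere), the power predicates and the congruence predicates are uniformly $\cL_G$-definable. So it suffices to check (A1)--(A5) in a model of $T_G$. Put $A_V=A\cap\cO^\times$ and $G_V=G\cap\Zp^\times$. Both lists contain $p$-adic closedness, the diagram of $G$, the equality $A=\Lambda A_V$, and (A5). We still need $A_V=G_VC$, (A3) and (A4).

In Theorem 2.4, $G_V$ is a dense subgroup of some $1+p^r\Zp$. The axioms say that $A_V$ is a dense subgroup of $U$, and they imply $G_V\preceq A_V$ as groups. Thus $D=G_V$ and $C=A_V$, and the three conditions hold.

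In Theorem 2.8, all $G/G^{[n]}$ are finite, and $G_V^{[s]}$ is a dense subgroup of some $1+p^r\Zp$ for a certain $s$. The axioms say that $A_V^{[s]}$ is a dense subgroup of $U$, which gives (A3). They also imply that $A$ and $G$ have the same torsion, and that $G_V^{[s]}\preceq A_V^{[s]}$ as groups. By the first of these facts, $x\mapsto x^s$ induces an isomorphism $A_V/G_V\cong A_V^{[s]}/G_V^{[s]}$. By the second and the finiteness of the indices, this quotient is torsion-free and divisible. So $A_V=G_VA_V^{[s]}=G_VC$. Moreover $C/D\cong A_V/G_V$ is torsion-free and divisible, which gives (A4).
\end{proof}

\section{Definable sets}\label{defsets}

A \emph{special formula} is a formula
$$\exists\bar y\in\Lambda\ \exists\bar z\in C\ \big(\phi(\bar x,\bar y,\bar z)\wedge\psi(\bar z)\big),$$
where $\phi$ is a ring formula with constants from $G$, and $\psi$ is a conjunction of conditions $z_i\notin C^{[q]}$ with $q\in\Pi$. When $\Pi$ is empty, $\psi$ disappears; for this case, compare \cite[Proposition 3.3]{M18} and \cite[Theorem 7.5]{DG}.

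\begin{prop}\label{special}
Modulo $T(G)$, the special formulas generate all $\cL_G$-formulas under boolean operations.
\end{prop}

\begin{proof}
By compactness, it suffices to show that tuples $\bar a$ in $\cK$ and $\bar a'$ in $\cK'$ that satisfy the same special formulas have the same type. Take $M\preceq\cK$ of size at most $\kappa$ containing $\bar a$. Let $X$ be a maximal subset of $\bar a$ that is algebraically independent over $\Q(A)$. As $M\preceq\cK$, the field $F=\acl((A\cap M)\cup X)$ contains $\bar a$.

By saturation, there is a field-elementary map $h$ on $G\cup(\Lambda\cap M)\cup(C\cap M)\cup\bar a$ that fixes $G$, sends $\bar a$ to $\bar a'$, and satisfies (i) and (ii) of Lemma \ref{criterion}. Indeed, the solvability of finitely many of these requirements is expressed by a special formula, which holds of $\bar a$. Extend $h$ to $F$. Any algebraic dependence over $\Q(A')$ is witnessed by a special formula, so (iii) holds too. Lemma \ref{criterion} with $E=E_0$ gives $h\in\cI$.
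\end{proof}

\section{Application: the theory is NIP}\label{nip}

NIP is proved in \cite[Theorem 6.7]{M18} for finitely generated subgroups of $1+p\Zp$, and in \cite{M19} for certain pairs of cyclic groups. Following the latter, we add one predicate at a time and use a theorem of A.~Chernikov and P.~Simon.

\begin{Fact}[{\cite[Corollary 2.5]{CS}}]\label{cs}
Let $N$ be an NIP $\cL$-structure and let $P\subseteq N$. Suppose that the structure induced on $P$ by the $\cL$-formulas is NIP. Suppose also that in $(N,P)$ every formula is equivalent to an $\cL$-formula preceded by quantifiers over $P$. Then $(N,P)$ is NIP.
\end{Fact}

\begin{lemma}\label{induced}
\begin{enumerate}[(a)]
\item If $G=t^\Z$, then tuples $\bar l,\bar l'$ from $\Lambda$ with the same field type over $G$ have the same type in $\cK$.
\item Suppose that tuples $\bar c,\bar c'$ from $C$ have the same type over $G$ in $(K,\Lambda)$ and satisfy the same conditions $d\bar x^I\in C^{[n]}$, for $d\in D$ and integer exponents $I$. Then they have the same type in $\cK$.
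\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cK'=\cK$. We look for a member of $\cI$ that sends the first tuple to the second.

(a) Here $C$ is trivial. Extend $\bar l\mapsto\bar l'$ to an isomorphism $f$ over $G$ from $E=\acl(G\cup\bar l)$ to $\acl(G\cup\bar l')$. The group $H$ generated by $t$ and $\bar l$ has a basis modulo $t^\Z$, and the values of this basis are independent modulo $\Z$. So $vE$ is torsion over $\Z+v(H)$. Hence any $l\in\Lambda$ with $v(l)\in vE$ has a positive power $l^n\in H$, and lies in $E$. With Lemma \ref{closure}, this shows that $E$ is admissible. For such an $l$, Lemma \ref{target}(a) gives a unit $u\in P_\infty$ with $uf(l)\in\Lambda$. As $f(l^n)\in\Lambda$, the unit $u^n$ lies in $\Lambda$, so $u^n=1$. Units in $P_\infty$ lie in $U$, so $u=1$ and $f(l)\in\Lambda$. By symmetry, $f\in\cI$.

(b) Take $M\preceq(K,\Lambda)$ of size at most $\kappa$ containing $G$ and $\bar c$. Take an elementary embedding $f:M\to(K,\Lambda)$ over $G$ with $f(\bar c)=\bar c'$. By Lemma \ref{closure}, and since $M$ and $f(M)$ are elementary in $(K,\Lambda)$, the field $E=\acl(G\cup(\Lambda\cap M)\cup\bar c)$ and its image are admissible. By the same lemma, each $c\in C\cap E$ has a positive power $c^n=yl\bar c^I$ with $y\in E_0$ and $l\in\Lambda$. Then $v(l)\in vE_0$, so $yl\in C\cap E_0=D$. By hypothesis $f(c)^n\in C^{[n]}$, and uniqueness of roots in $U$ gives $f(c)\in C$. By symmetry, $f|_E\in\cI$.
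\end{proof}

\begin{theorem}
$T(G)$ is NIP.
\end{theorem}

\begin{proof}
The field $\Qp$ is NIP \cite[Appendix A]{Simon}. The subgroup $t^\Z$ of $G$ is small and has the Mann property, so our results apply to it. By Lemma \ref{induced}(a) and compactness, every relation on $t^\Z$ definable without parameters in $(\Qp,t^\Z,t)$ is the trace of a ring formula with the constant $t$. So the induced structure is NIP. By Proposition \ref{special} for $t^\Z$ and Fact \ref{cs}, $(\Qp,t^\Z)$ is NIP.

Now add constants for $G$ and take $P=D$. By Lemma \ref{induced}(b), every formula of the induced structure is equivalent to a boolean combination of formulas of $(\Qp,t^\Z,(g)_{g\in G})$ and conditions $d\bar x^I\in D^{[n]}$. Such a condition is NIP: however its variables are partitioned, any two of its instances are equal or disjoint. By Proposition \ref{special} and Fact \ref{cs}, $(\Qp,t^\Z,D)$ is NIP. This structure defines $G$, which is a finite union of cosets of $t^\Z D$.
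\end{proof}

\end{document}
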